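# Sharp recovery on the general non-uniform Hypergraph Stochastic Block Model without center separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study community detection in the non-uniform hypergraph stochastic block model with $N$ vertices and degrees of order $q\to\infty$. Dumitriu and Wang located the exact recovery threshold to first order, assuming that the expected adjacency matrix separates the communities. We remove this assumption and determine the whole transition. If $\varepsilon_N$ is the error of an explicit Poisson test, the best probability of exact recovery is $e^{-N\varepsilon_N}+o(1)$, and in the sparse regime the best expected mismatch ratio is $(1+o(1))\varepsilon_N$. Hence exact recovery is possible if and only if $Dq-\log N+\frac12\log\log N\to\infty$, where $D$ is the generalized Chernoff–Hellinger divergence. Our algorithm attains both optima without knowing any parameter, including the number of communities. It runs in polynomial time whenever a finite refinement procedure on the labels ends in singletons. For all other parameters, we prove that low-degree polynomials fail even at $q=N^{1/2-\delta}$.

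## 1 Introduction

In *community detection*, one observes a network on $V=[N]$ and tries to recover a hidden labeling $y\in[K]^N$. The names of the labels carry no information, so an estimate $z\in\mathbb N^N$ is judged by its *mismatch ratio*
$$\operatorname{mis}(z,y)=N^{-1}\min_\sigma d_{\rm H}(\sigma\circ z,y).$$
Here $d_{\rm H}$ is the Hamming distance and $\sigma$ ranges over permutations of $\mathbb N$. We consider two goals.

1. Exact recovery: $\operatorname{mis}=0$ with probability tending to one.
2. Weak consistency: $\operatorname{mis}\to0$ in probability.

For the stochastic block model on graphs, the exact recovery threshold was found in [1, 3, 17]. Zhang and Tan [21] treated the general uniform *Hypergraph Stochastic Block Model* (HSBM), and Dumitriu and Wang [8] treated the non-uniform one. The main theorem of [8] says that exact recovery is impossible when $Dq\le(1-\epsilon)\log N$. It is achievable when $Dq\ge(1+\epsilon)\log N$, provided that the communities have different rows in the expected adjacency matrix. This proviso is called *center separation*.

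Three questions are left open in [8]: whether center separation can be dropped, what happens at the threshold, and whether $K$ can be estimated without an eigenvalue condition. We answer all three.

1. We find the optimal probability of exact recovery, and the optimal mismatch ratio with its leading constant, without center separation (Theorems 1.5 and 1.9).
2. We obtain a necessary and sufficient condition for exact recovery. It holds at the threshold $Dq=\log N$ (Corollary 1.10).
3. Our algorithm receives only the hypergraph. It is efficient for all *resolvable* models, a class strictly larger than that of [8] (Theorem 1.8).
4. Every model that is not resolvable is hard for low-degree polynomials (Theorem 1.12).

### 1.1 Non-uniform Hypergraph Stochastic Block Model

**Definition 1.1.** Fix $K\ge2$, a probability vector $\alpha$ on $[K]$, and a finite set $\mathcal L\subset\{2,3,\dots\}$ with maximum $L$. For each $\ell\in\mathcal L$, fix a symmetric function $P:[K]^\ell\to[0,\infty)$. A *potential edge* is a set $e\subseteq V$ with $|e|\in\mathcal L$. The labels $y_v$ are independent with law $\alpha$. Given $y$, the edge indicators $A_e$ of the hypergraph $H$ are independent, with means
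$$p_e(y)=qP(y_e)/b_{|e|},\qquad b_\ell=\binom{N-1}{\ell-1}.$$
Throughout, $q=q_N\to\infty$ and $q=o(N)$.

A *type* is a multiset $w$ of labels with $|w|+1\in\mathcal L$.

**Assumption 1.2.** All $\alpha_k$ and all values of $P$ are positive. For any $j\ne k$, some type $w$ has $P(j,w)\ne P(k,w)$.

Positivity of $P$ is the bounded-ratio assumption of [8], and we relax it in Section 1.4. The second condition is necessary, since otherwise two communities behave identically.

### 1.2 Information-Theoretic limits

**Definition 1.3.** Let $\pi_w$ be the probability that $|w|$ independent labels form the multiset $w$, and put $\mu_k(w)=\pi_wP(k,w)$. Let $\mathsf p_k$ be the law of independent Poisson variables, indexed by the types, with means $q\mu_k(w)$. The Bayes error for testing among $\mathsf p_1,\dots,\mathsf p_K$ is
$$\varepsilon_N=\sum_d\Big(\sum_k\alpha_k\mathsf p_k(d)-\max_k\alpha_k\mathsf p_k(d)\Big).$$
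The generalized Chernoff–Hellinger divergence is $D=\min_{j\ne k}\sup_{0<t<1}D_{jk}(t)$, where
$$D_{jk}(t)=\sum_w\big[t\mu_j(w)+(1-t)\mu_k(w)-\mu_j(w)^t\mu_k(w)^{1-t}\big].$$

The number $D$ is positive, and it is the limit of $D_{\rm GCH}$ in [8].

**Lemma 1.4.** $\varepsilon_N\asymp q^{-1/2}e^{-Dq}$.

**Theorem 1.5.** Every estimator $\tilde y$, even one that knows the parameters, satisfies the following.

1. $\mathbb P(\operatorname{mis}(\tilde y,y)=0)\le e^{-N\varepsilon_N}+o(1)$.
2. If $q=O(N^{1/10})$, then $\mathbb E\operatorname{mis}(\tilde y,y)\ge(1-o(1))\varepsilon_N$.

### 1.3 Agnostic partition

The adjacency matrix may reveal only a coarse grouping of the communities. That grouping can be used to sort the edges through a pair of vertices by the groups of their remaining vertices. This yields several new matrices, which may reveal more.

**Definition 1.6 (Resolvable model).** Let $\Pi$ be a partition of $[K]$. For $\ell\in\mathcal L$ and a tuple $I=(I_3,\dots,I_\ell)$ of cells of $\Pi$, define the symmetric matrix
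$$M^{\ell,I}(j,i)=\sum_{k_3\in I_3,\dots,k_\ell\in I_\ell}\alpha_{k_3}\cdots\alpha_{k_\ell}P(j,i,k_3,\dots,k_\ell).$$
For $\ell=2$ this is $P(j,i)$. Let $\mathcal R(\Pi)$ be the partition in which two labels share a cell exactly when their rows agree in all these matrices. Put $\Pi_0=\{[K]\}$ and $\Pi_{t+1}=\mathcal R(\Pi_t)$. The model is *resolvable* if the limit $\Pi_\infty$ consists of singletons.

The limit exists. If $\Pi'$ refines $\Pi$, each matrix of $\Pi$ is a sum of matrices of $\Pi'$, so $\mathcal R(\Pi')$ refines $\mathcal R(\Pi)$. The partitions $\Pi_t$ are therefore nested and stabilize within $K-1$ steps.

Center separation says that $\sum_\ell(\ell-1)M^{\ell,([K],\dots,[K])}$ has distinct rows. It forces $\Pi_1$ to consist of singletons already.

**Example 1.7.** Take $\mathcal L=\{3\}$ and uniform labels $x\in\{\pm1\}^r$, and write $x_0=1$. For $0<\theta<1/(3r)$, let
$$P(x,x',x'')=1+\theta\sum_{i=1}^r\big(x_{i-1}x'_ix''_i+x_ix'_{i-1}x''_i+x_ix'_ix''_{i-1}\big).$$
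Averaging over the coordinates of $x''$ beyond the $t$-th leaves the summands with $i\le t$ and the single term $x_{t+1}x'_{t+1}x''_t$. By induction, $\Pi_t$ groups labels by their first $t$ coordinates. The model is resolvable, although its expected adjacency matrix distinguishes only two groups among $2^r$ communities.

Now take $r=2$ and replace the second summand by $x_2x_2'x_2''$. The pairwise marginals do not change, but $\Pi_\infty=\Pi_1$ and the model is not resolvable.

#### 1.3.1 Stage I

Let $\bar d$ be the average degree and put $\lambda=\log(3+\bar d)$. If $H$ has no edges, we output a constant labeling. Otherwise define $\hat T^{(\ell)}(v_1,\dots,v_\ell)=b_\ell A_{\{v_1,\dots,v_\ell\}}/\bar d$, with value zero on repeated indices. For an array $Z$ indexed by $V^h$, set
$$\|Z\|_2^2=N^{-h}\sum Z^2,\qquad \|Z\|_\square=N^{-h}\max_{S_1,\dots,S_h\subseteq V}\Big|\sum_{S_1\times\dots\times S_h}Z\Big|.$$
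For a matrix, let $\|Z\|_{\rm sdp}=N^{-2}\max\sum Z_{uv}\langle a_u,a'_v\rangle$, the maximum being over vectors of length at most one.

**Algorithm 1 (Clustering).** The input is a list of arrays and a norm $\|\cdot\|_*$.

1. For each array $B$, find $X$ minimizing $\|X\|_2^2+\lambda\|X-B\|_*$ to within $1/N$.
2. Give $u,v\in V$ the squared distance $\sum_X\|X(u,\cdot)-X(v,\cdot)\|_2^2$.
3. While some unassigned $u$ has at least $N/\lambda$ unassigned vertices within distance $1/\lambda$, form a class from all unassigned vertices within distance $2/\lambda$ of $u$.
4. Put the remaining vertices in class 1.

**Algorithm 2 (Initialization).** There are two modes, both deterministic.

- *Exhaustive mode.* Run Algorithm 1 on $(\hat T^{(\ell)})_{\ell\in\mathcal L}$ with $\|\cdot\|_\square$.
- *Efficient mode.* Start with the single class $V$. For every $\ell\in\mathcal L$ and all current classes $S_3,\dots,S_\ell$, form the matrix
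$$B(u,v)=N^{2-\ell}\sum_{v_3\in S_3,\dots,v_\ell\in S_\ell}\hat T^{(\ell)}(u,v,v_3,\dots,v_\ell).$$
Obtain new classes by running Algorithm 1 on these matrices with $\|\cdot\|_{\rm sdp}$. Repeat until the number of classes does not increase.

Write $\Pi(y)$ for the labeling that gives $v$ the cell of $\Pi$ containing $y_v$.

**Theorem 1.8 (Weak consistency).** The exhaustive mode takes time $2^{O(N)}$, and the efficient mode takes polynomial time. For large $N$, the following hold with probability at least $1-e^{-N^{1/3}}$.

1. The exhaustive mode returns exactly $K$ classes, with mismatch $O(q^{-1/4})$ from $y$.
2. The efficient mode returns exactly $|\Pi_\infty|$ classes, with mismatch $O(q^{-1/4})$ from $\Pi_\infty(y)$.

#### 1.3.2 Stage II

**Algorithm 3 (Refinement).** Draw independent uniform variables $U_1,U_2,\ldots$ on $[0,1]$. Starting from the output of Algorithm 2, and keeping its set of labels, perform the following *pass* twice.

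1. From the current labeling $z^0$, compute $\hat\alpha_k=(1+\#\{v:z^0_v=k\})/N$. For each multiset $x$ of labels with $|x|\in\mathcal L$, compute
$$\hat Q(x)=\frac{1+\#\{e:z^0_e=x,\ A_e=1\}}{1+\#\{e:z^0_e=x\}}.$$
2. Starting at $z^0$, change one label at a time, as long as some change increases
$$\Phi(z)=\sum_v\big(\log\hat\alpha_{z_v}+U_{z_v}/\lambda\big)+\sum_e\big(A_e\log\hat Q(z_e)-\hat Q(z_e)\big)$$
by more than $1/N$. Only such changes are made.

Call the result $\hat y$. The range of $\Phi$ is $O(N^L\log N)$, so this stage takes polynomially many steps.

#### 1.3.3 Optimality

**Theorem 1.9 (Agnostic optimality).** Use the exhaustive mode or, if the model is resolvable, the efficient mode.

1. If $q=O(N^{1/10})$, then $\mathbb E\operatorname{mis}(\hat y,y)=(1+o(1))\varepsilon_N$.
2. If $N\varepsilon_N\to\nu\in(0,\infty)$, then $N\operatorname{mis}(\hat y,y)$ converges in law to $\mathrm{Poisson}(\nu)$.
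3. For all $q$, $\mathbb P(\operatorname{mis}(\hat y,y)=0)\ge e^{-N\varepsilon_N}-o(1)$.

The function $Dq+\frac12\log q$ has derivative $D+o(1)$, and it equals $\log N+O(1)$ when $Dq=\log N-\frac12\log\log N$. Lemma 1.4 and Theorems 1.5 and 1.9 thus give the following.

**Corollary 1.10.** Exact recovery is possible if and only if
$$Dq-\log N+\tfrac12\log\log N\to+\infty.$$
For resolvable models it is then achieved in polynomial time. If this quantity tends to $-\infty$, every estimator fails with probability tending to one.

### 1.4 Partition with prior knowledge

When the parameters are known, [8] also allows edge probabilities of different orders. It assumes center separation and $\log(q_{\max}/q_{\min})\ll\log q_{\max}$ within each layer. The next result needs no condition on this ratio.

**Theorem 1.11.** In Definition 1.1, replace $P$ by known functions $P_N\to P$. Suppose Assumption 1.2 holds, except that $P$ may have zeros. For every $\beta>0$, some estimator using the parameters satisfies, for large $N$,
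$$\mathbb E\operatorname{mis}\le e^{-(D-\beta)q}+e^{-N^{1/3}}.$$
It runs in polynomial time if $(\alpha,P)$ is resolvable. In particular, exact recovery is achievable when $\liminf Dq/\log N>1$.

### 1.5 Computational limits

**Theorem 1.12.** Fix $\delta\in(0,1/2)$ and let $q\le N^{1/2-\delta}$. Put $x=\mathbf 1\{y_1=y_2\}$ and $c=\Pi_\infty(y)$. Let $f$ be any polynomial in $(A_e)$ of degree at most $N^{\delta/(L+3)}$, whose coefficients may depend on $c$ and on the parameters. Then, for large $N$,
$$\mathbb E(f-x)^2\ge\mathbb E\operatorname{Var}(x\mid c)-N^{-1/2}.$$

If the model is not resolvable, $\mathbb E\operatorname{Var}(x\mid c)$ is a positive constant. It is the error obtained by using $c$ and ignoring $H$. So low-degree polynomials stop at the same partition as the efficient mode, whereas the exhaustive mode estimates $x$ with vanishing error. The theorem is unconditional, but for general polynomial-time algorithms it is only evidence of hardness.

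### 1.6 Related literature

#### 1.6.1 Graphs

Mossel, Neeman and Sly [17] gave a necessary and sufficient condition for two symmetric communities. Abbe and Sandon [3, 4] treated general graphs, including the point $Dq=\log N$, and gave an agnostic algorithm. The exponent of the mismatch ratio was obtained in [12, 20], and recently for variational EM in [16].

Zhou and Li [23] identified the prefactor $q^{-1/2}$. Zhou [22] attains the oracle risk up to a constant factor for all slowly diverging degrees, with known $K$ and a full-rank block matrix. Every graph model under Assumption 1.2 is resolvable, so in our setting Theorem 1.9 gives the factor $1+o(1)$ with neither requirement. Esposito [9] studies the critical window for two communities with Gaussian weights.

#### 1.6.2 Hypergraphs

Minimax exponents for a class of uniform models appear in [7], and detection in the non-uniform model is studied in [11]. The closest results are compared below.

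| Work | Non-uniform | Condition | Prior input | Mismatch ratio | Exact recovery |
|---|---|---|---|---|---|
| [21] | no | center separation | parameters | — | first order |
| [8] | yes | center separation | $K$ | exponent | first order |
| Efficient mode | yes | resolvable | none | leading constant | whole window |
| Exhaustive mode | yes | none | none | leading constant | whole window |

The agnostic results of [8] need $q\gtrsim\log N$. With known parameters, [8] can also reweight the layers, which covers the models where $\Pi_1$ consists of singletons.

Parity-type obstructions are familiar from planted constraint satisfaction [10]. Kunisky [15] proved low-degree lower bounds for *testing* in terms of the lowest order of a nontrivial marginal. That order is two for both models in Example 1.7, so it does not decide whether recovery is efficient.

### 1.7 Contributions

The main new ingredient is the partition $\Pi_\infty$, together with its matching algorithm and lower bound. It is analogous to color refinement for graphs and to the staircase property in learning theory [2]. The second ingredient is Proposition 4.6: the algorithm disagrees with an oracle at a given vertex with probability $o(\varepsilon_N)$.

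Several tools come from earlier work.

- The two-stage design and the oracle benchmark follow [3, 8, 12, 20], and clustering by balls follows [8, 20].
- Grothendieck's inequality was brought to sparse community detection in [14].
- Lemma 1.4 is the Poisson analogue of a bound in [23].
- Counting connected sets of bad vertices is a Peierls argument. A related argument for a planted model appears in [5].
- Lemma 6.1 is the cumulant bound of Schramm and Wein [18], written in the dual form of [19].

### 1.8 Notation and preliminaries

Constants depend only on $(\alpha,P)$ unless stated otherwise, and $N$ is large. Replacing $(q,P)$ by $(aq,P/a)$ changes neither the model nor $Dq$. We therefore normalize $\sum_{k,w}\alpha_k\mu_k(w)=1$, and put $\xi=q^{-1/3}$. For a function $F$ on $[K]^h$, let $F[y]$ be the array with entries $F(y_{v_1},\dots,y_{v_h})$.

The *profile* $d_v(w)$ counts the edges through $v$ whose other vertices have type $w$ under $y$. Let $|d_v|$ be the degree of $v$. The *score*
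$$s_v(k)=\log\alpha_k+\sum_wd_v(w)\log P(k,w)-q\sum_w\mu_k(w)$$
equals $\log(\alpha_k\mathsf p_k(d_v))$ up to a term independent of $k$.

Call $y$ *balanced* if each label $k$ has frequency within $N^{-1/3}$ of $\alpha_k$. Let $\gamma=\min_k\alpha_k/10$. We use the following fact about renaming.

**(R)** Let $y$ be balanced and $d_{\rm H}(\sigma\circ z,y)\le3\gamma N$. If $\sigma'^{-1}(k)\ne\sigma^{-1}(k)$ for some $k\in[K]$, then $d_{\rm H}(\sigma'\circ z,y)\ge6\gamma N$.

Indeed, $\sigma'$ errs at every vertex of community $k$ at which $\sigma$ is correct.

**Lemma 1.13.** Let $q=O(N^{1/10})$, let $y$ be balanced, and let $R\ni v$ be a vertex set of bounded size. Let $d_v^R$ be the profile counting only edges with $e\cap R=\{v\}$. Uniformly over $y$ and over sets $\Omega$ of profiles,
$$\mathbb P(d_v^R\in\Omega\mid y)=(1+o(1))\,\mathsf p_{y_v}(\Omega)+O(e^{-q^2}).$$
Also $\mathbb P(|d_v|>q^2\mid y)\le e^{-q^2}$.

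**Lemma 1.14.** Define $T^{(\ell)}$ like $\hat T^{(\ell)}$, with $q$ in place of $\bar d$. Let $\mathcal G$ be the event that $y$ is balanced and $\|T^{(\ell)}-P[y]\|_\square\le\xi$ for all $\ell\in\mathcal L$. Then $\mathbb P(\mathcal G^c)\le e^{-N^{1/3}}$. On $\mathcal G$,
$$\|\hat T^{(\ell)}-P[y]\|_\square=O(\xi),\qquad\lambda=\log q+O(\xi).$$

When $q=O(N^{1/10})$, both $e^{-N^{1/3}}$ and $e^{-q^2}$ are $o(\varepsilon_N)$. All estimates made on $\mathcal G$ are uniform over that event.

In the setting of Theorem 1.9, Section 3 shows that Stage I is weakly consistent on $\mathcal G$. For the analysis, we rename its classes on $\mathcal G$ to match $y$, and reindex the $U_k$ accordingly. The renaming depends only on $(H,y)$, so the $U_k$ remain independent uniform variables, independent of $(H,y)$.

### 1.9 Organization

Sections 2 to 6 prove Theorems 1.5, 1.8, 1.9, 1.11 and 1.12, in that order. Section 2 uses Sections 3 and 4, which do not depend on it. The lemmas are proved in the appendices.

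## 2 Information-Theoretic limits

### 2.1 Impossibility of exact recovery

The joint log-probability of $H$ and a labeling $z\in[K]^N$ is
$$\Lambda(z)=\sum_v\log\alpha_{z_v}+\sum_e\big[A_e\log p_e(z)+(1-A_e)\log(1-p_e(z))\big].$$

**Lemma 2.1.** Suppose $N\varepsilon_N\to\nu\in(0,\infty)$, and use the exhaustive mode. With probability tending to one, $\Lambda(\hat y)\ge\Lambda(y)-\delta_N$, where $\delta_N=2/\sqrt{\log q}$.

*Proof of Theorem 1.5 (1).* Passing to a subsequence, assume $N\varepsilon_N\to\nu\in[0,\infty]$. The case $\nu=0$ is trivial.

Let $0<\nu<\infty$ and $J=\{1,\dots,\lceil\sqrt N\rceil\}$. Let $\mathcal F$ be generated by $H$, $y_J$ and the internal randomness of both estimators. For a labeling $z$, let $z^J$ be its renaming that lies in $[K]^N$ and agrees with $y$ on $J$, if there is exactly one. Otherwise let $z^J$ equal $y$ on $J$ and $1$ elsewhere. Both $\tilde y^J$ and $\hat y^J$ are $\mathcal F$-measurable.

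With probability tending to one, $J$ meets every community and, by (4.3), $\hat y$ makes no error on $J$. Then $\hat y^J=\hat y$, and exact recovery by $\tilde y$ implies $\tilde y^J=y$. On labelings that agree with $y$ on $J$, the conditional law of $y$ given $\mathcal F$ is proportional to $e^{\Lambda}$. Lemma 2.1 therefore gives
$$\begin{aligned}\mathbb P(\operatorname{mis}(\tilde y,y)=0)&\le\mathbb P\big(\tilde y^J=y,\ \Lambda(\tilde y^J)\le\Lambda(\hat y^J)+\delta_N\big)+o(1)\\&\le e^{\delta_N}\,\mathbb P(\hat y^J=y)+o(1).\end{aligned}$$
The last expression tends to $e^{-\nu}$ by Theorem 1.9 (2).

Let $\nu=\infty$, and fix $\nu'\in(0,\infty)$. The Poisson error is continuous in $q$ and tends to zero. Hence it equals $\nu'/N$ at some $q'\ge q$, and $q'\asymp\log N$ by Lemma 1.4. Keeping each edge with probability $q/q'$ turns the model at $q'$ into the model at $q$. The success probability at $q$ is thus at most $e^{-\nu'}+o(1)$. Let $\nu'\to\infty$. ∎

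### 2.2 Information-Theoretic lower bound

*Proof of Theorem 1.5 (2).* Let $z^0$ be the output of the exhaustive mode. Put $y'=\tilde y$ if $\operatorname{mis}(\tilde y,z^0)\le2\gamma$, and $y'=z^0$ otherwise. On $\mathcal G$ we have $\operatorname{mis}(z^0,y)\le\gamma$, so the triangle inequality gives
$$\operatorname{mis}(y',y)\le\min\{3\gamma,\operatorname{mis}(\tilde y,y)\}.$$
Let $\sigma_v$ be a permutation that best matches $y'$ to $y$ on $V\setminus\{v\}$, chosen without using $y_v$. By (R), on $\mathcal G$ every $\sigma_v$ has the same error set as the best permutation on $V$. Hence
$$\mathbb E\operatorname{mis}(\tilde y,y)\ge N^{-1}\sum_v\mathbb P(\sigma_v(y'_v)\ne y_v)-\mathbb P(\mathcal G^c).$$

The guess $\sigma_v(y'_v)$ uses only $H$, the other labels $y_{-v}$, and independent randomness. Given $y_{-v}$, the posterior of $y_v$ depends on $H$ only through $d_v$, so the best such guess is a function of $d_v$. With probability $1-o(1)$, all $K$ completions of $y_{-v}$ are balanced. In that case Lemma 1.13 shows that every function of $d_v$ errs with probability at least $(1-o(1))\varepsilon_N-O(e^{-q^2})$. The claim follows. ∎

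## 3 Stage I: Weak consistency by iterated clustering

### 3.1 Denoising and clustering

Grothendieck's inequality [6] bounds $\|Z\|_{\rm sdp}$ by $1.79$ times the same maximum taken over scalars $a_u,a'_v\in\{\pm1\}$. The scalar maximum lies between $\|Z\|_\square$ and $4\|Z\|_\square$. So both norms used in Algorithm 2 satisfy
$$\|Z\|_\square\le\|Z\|_*\le8\|Z\|_\square.\tag{3.1}$$

**Lemma 3.1.** If $\lambda\ge2\sum_x|F(x)|$, then the array $X$ computed from $B$ in Algorithm 1 satisfies
$$\|X-F[y]\|_2^2\le16\lambda\|B-F[y]\|_\square+1/N.$$

**Lemma 3.2.** Let $y$ be balanced, and let $F_1,\dots,F_r$ be fixed functions. Suppose Algorithm 1 receives arrays with $\|B_i-F_i[y]\|_\square\le\delta$, where $\delta\ge1/N$, $\lambda\to\infty$ and $\lambda^4\delta\to0$. Let $\Pi$ group the labels $k$ by the value of $(F_i(k,\cdot))_{i\le r}$. Then the output has $|\Pi|$ classes and mismatch $O(\lambda^3\delta)$ from $\Pi(y)$.

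### 3.2 Proof of weak consistency

*Proof of Theorem 1.8.* Work on $\mathcal G$. Part (1) follows from Lemmas 1.14 and 3.2 and Assumption 1.2.

For part (2), we show by induction that round $t\le K$ produces $|\Pi_t|$ classes, with mismatch $O(\lambda^{3t}\xi)$ from $\Pi_t(y)$. This holds for $t=0$.

Suppose it holds for $t$, and let the classes $S_3,\dots,S_\ell$ correspond to the cells $I_3,\dots,I_\ell$. Replacing $\hat T^{(\ell)}$ by $P[y]$ in the definition of $B$ changes $B$ by $O(\xi)$ in cut norm. The cut norm is a maximum over all sets, so it does not matter that the $S_i$ depend on $H$. The resulting matrix has entries
$$\sum_{k_3,\dots,k_\ell}P(y_u,y_v,k_3,\dots,k_\ell)\prod_{i=3}^\ell\frac{\#\{v'\in S_i:y_{v'}=k_i\}}N=M^{\ell,I}(y_u,y_v)+O(\lambda^{3t}\xi).$$
Lemma 3.2 completes the induction.

The $\Pi_t$ are nested, so the number of classes first fails to increase when $\Pi_{t+1}=\Pi_t=\Pi_\infty$. This happens within $K$ rounds, and $\lambda^{3K}\xi=O(q^{-1/4})$.

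It remains to bound the running time. On any input there are at most $\lambda=O(\log N)$ classes, and hence polylogarithmically many rounds and matrices. Each objective is convex and has its minimizer in the ball $\|X\|_2\le\|B\|_2$, where it has a polynomial Lipschitz constant. The ellipsoid method [13] minimizes it to within $1/N$ using polynomially many approximate evaluations. An evaluation is a semidefinite program in the efficient mode, and a search over at most $2^{LN}$ tuples of sets in the exhaustive mode. ∎

## 4 Stage II: Agnostic refinement

### 4.1 Unstable sets

For $S\subseteq V$, let $n_v(S)$ count the edges that contain $v$ and a vertex of $S\setminus\{v\}$. For a pass with output $z$, put $W=\{v:z_v\ne y_v\}$, $\hat P(x)=b_{|x|}\hat Q(x)/q$ and
$$\zeta=\|\hat P-P\|_\infty+\|\hat\alpha-\alpha\|_\infty+|W|/N+N^{-1/3}.$$

**Lemma 4.1.** There is a constant $C_0$ with the following property. On $\mathcal G$, a pass started at distance $o(N)$ from $y$ has $\zeta=o(1)$, and for all $v$ and $k$,
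$$s_v(z_v)+U_{z_v}/\lambda\ \ge\ s_v(k)+U_k/\lambda-C_0n_v(W)-C_0\zeta(q+|d_v|).\tag{4.1}$$

The lemma applies to the first pass by Section 3, and then to the second.

**Definition 4.2.** Given $\eta>0$, a set $S$ is *unstable* if every $v\in S$ has a label $j\ne y_v$ with
$$s_v(j)-s_v(y_v)+C_0n_v(S)+\eta(q+|d_v|)\ge0.$$
Two vertices are *adjacent* if an edge contains both. Connectedness of $S$ refers to the graph this relation induces on $S$.

Unions of unstable sets are unstable, and so are the connected components of an unstable set. By (4.1) with $k=y_v$, on $\mathcal G$ the set $W$ is unstable for every fixed $\eta$, once $N$ is large.

**Lemma 4.3.** For every $\beta>0$ there is $\eta>0$ such that the following hold for large $N$, balanced $y$ and $1\le m\le\eta N$.

(a) If $|S|=m$ and $E$ is a set of at most $m$ potential edges, then
$$\mathbb P(S\text{ is unstable and }A_e=1\text{ for all }e\in E\mid y)\le e^{-(D-\beta)qm}\prod_{e\in E}p_e(y).$$

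(b) Given $y$, a fixed vertex lies in a connected unstable set of size $m$ with probability at most $e^{-(D-2\beta)qm}$.

Apply (b) to the component of $v$ in $W$ and sum over $m$. For all $q$, this gives
$$\mathbb P(\hat y_v\ne y_v)\le e^{-(D-o(1))q}+e^{-N^{1/3}}.\tag{4.2}$$

### 4.2 Comparison with the oracle

In this subsection $q=O(N^{1/10})$. Put $\tau_k=U_k/\log q$, and define the *oracle*
$$g_v=\arg\max_k\,(s_v(k)+\tau_k).$$

**Lemma 4.4.** Outside an event of probability $o(\varepsilon_N)$, the second pass has $\zeta=O(q^{-3})$.

**Lemma 4.5.**

(a) Uniformly in $\tau$, the oracle rule has error $(1+o(1))\varepsilon_N$ in the Poisson test. Moreover, $\mathbb P(g_v\ne y_v)=(1+o(1))\varepsilon_N$.

(b) For any constant $C$, the two largest numbers $s_v(k)+\tau_k$ are within $C\xi$ of each other with probability $o(\varepsilon_N)$.

From now on, $W$ is the error set of $\hat y$.

**Proposition 4.6.** Uniformly in $v$, the events $\{\hat y_v\ne g_v\}$ and $\{v\in W,\ n_v(W)>0\}$ have probability $o(\varepsilon_N)$.

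*Proof.* Take $\beta=D/8$ in Lemma 4.3. For balanced $y$, the vertex $v$ lies in a connected unstable set of size between $2$ and $\eta N$ with probability $O(e^{-3Dq/2})=o(\varepsilon_N)$. Discard this event. At a further cost of $o(\varepsilon_N)$, assume that $\mathcal G$ holds, $|d_v|\le q^2$ and $\zeta=O(q^{-3})$.

Suppose $\hat y_v\ne y_v$ or $g_v\ne y_v$. In the first case $v\in W$, and in the second $\{v\}$ is unstable. Either way, $W\cup\{v\}$ is unstable and has size $o(N)$. Its component containing $v$ must then be $\{v\}$, so $n_v(W)=0$. This handles the second event.

If $\hat y_v\ne g_v$, one of the two differs from $y_v$, so again $n_v(W)=0$. We have $U_k/\lambda=\tau_k+O(\xi)$ and $\zeta(q+|d_v|)=O(1/q)$. Hence (4.1) gives
$$s_v(\hat y_v)+\tau_{\hat y_v}\ge s_v(g_v)+\tau_{g_v}-O(\xi).$$
By Lemma 4.5 (b), this has probability $o(\varepsilon_N)$. ∎

### 4.3 Proofs of strong consistency and optimality

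*Proof of Theorem 1.9.* By (R), $N\operatorname{mis}(\hat y,y)=|W|$ on $\mathcal G$.

(1) Proposition 4.6 and Lemma 4.5 (a) give, uniformly in $v$,
$$\mathbb P(\hat y_v\ne y_v)=(1+o(1))\varepsilon_N.\tag{4.3}$$
Average over $v$.

(2) Here $Dq\sim\log N$. By Proposition 4.6 and a union bound, $\hat y=g$ with probability tending to one. It suffices to show that $\#\{v:g_v\ne y_v\}$ has $r$-th factorial moment $\nu^r+o(1)$ for each fixed $r$, conditionally on $\tau$ and a balanced $y$, and uniformly in both.

Fix a set $R$ of $r$ vertices. Let $\mathcal S_R$ be the event that some edge has at least two vertices in $R$. The potential edges of this kind have total mean $O(q/N)$. If the oracle errs on all of $R$, then $R$ is unstable. Apply Lemma 4.3 (a) with $|E|=1$ and $\beta=D/(2r)$. The probability that the oracle errs on all of $R$ and $\mathcal S_R$ occurs is at most
$$e^{-(D-\beta)qr}\,O(q/N)=N^{-r-1/2+o(1)}.$$
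These terms contribute $o(1)$ to the factorial moment.

Outside $\mathcal S_R$, we have $d_v=d_v^R$ for $v\in R$. The profiles $d_v^R$ and the event $\mathcal S_R$ depend on disjoint sets of potential edges, so they are independent. Let $\Omega_k$ be the set of profiles at which the oracle does not choose $k$. By Lemma 1.13, the remaining probability is
$$(1+o(1))\prod_{v\in R}\big(\mathsf p_{y_v}(\Omega_{y_v})+O(e^{-q^2})\big).$$
By Lemma 4.5 (a), each $\mathsf p_k(\Omega_k)$ is $O(1/N)$, and $\sum_v\mathsf p_{y_v}(\Omega_{y_v})\to\nu$. Summing over ordered $r$-tuples of distinct vertices gives $\nu^r+o(1)$.

(3) Pass to a subsequence along which $N\varepsilon_N\to\nu\in[0,\infty]$. The case $\nu=\infty$ is trivial, and part (2) covers $0<\nu<\infty$. If $\nu=0$, the expected number of errors tends to zero, by (4.3) when $q\le N^{1/10}$ and by (4.2) otherwise. ∎

## 5 Partition with prior knowledge

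*Proof of Theorem 1.11.* First, $D$ is continuous in $P\ge0$. Indeed, each $D_{jk}$ is concave and nonnegative in $t$, so its supremum over $[a,1-a]$ is at least $1-a$ times its full supremum. On $[a,1-a]$ it is jointly continuous in $(t,P)$.

Choose a constant $\theta>0$ with $D(P+\theta)\ge D(P)-\beta/2$. Add each potential edge $e$ to $H$ independently with probability $\theta q/b_{|e|}$. The new model has parameters $P_N'\to P+\theta$, and this limit satisfies Assumption 1.2. Adding $\theta$ changes each $M^{\ell,I}$ by a constant matrix, so it preserves resolvability.

Put $\xi=q^{-1/3}+\|P'_N-P-\theta\|_\infty$, and run Algorithms 2 and 3 with $\lambda=\log(1/\xi)$. We check that the ingredients of (4.2) hold for the limit $P+\theta$.

- The probability bound and cut norm bounds of Lemma 1.14 hold with the new $\xi$, by the triangle inequality.
- Section 3 uses only these bounds, $\lambda\to\infty$, $\lambda^{3K+1}\xi\to0$ and $\lambda=O(\log N)$. It gives mismatch $O(\lambda^{3K}\xi)=o(1)$.
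- Lemma 4.1 uses only $\mathcal G$ and $\xi\to0$.
- In the proof of Lemma 4.3, the error $N^{-1/3}$ becomes $\xi=o(1)$, which is enough.

So (4.2) holds with $D(P+\theta)$ in place of $D$. ∎

## 6 Computational limits

In this section, condition on $c$. The labels remain independent. Put $\bar x=x-\mathbb Ex$, $p_e=p_e(y)$ and $a_e=\min_zp_e(z)$. For a set $E$ of potential edges, let $\kappa_E$ be the joint cumulant of $\bar x$ and $(p_e)_{e\in E}$.

**Lemma 6.1.** Every polynomial $f$ of degree at most $\Delta$ satisfies $\mathbb E(f-x)^2\ge\operatorname{Var}(x)-\Sigma$, where
$$\Sigma=\sum_{1\le|E|\le\Delta}\kappa_E^2\prod_{e\in E}\frac2{a_e}.$$

**Lemma 6.2.** Let $|E|=m\ge1$ and $n=\sum_{e\in E}|e|$. Then $|\kappa_E|\le(4m)^m\prod_{e\in E}\max_zp_e(z)$. Moreover, $\kappa_E=0$ unless $E$ covers at most $n-(3m+1)/2$ vertices outside $\{1,2\}$.

*Proof of Theorem 1.12.* Fix $m$ and one of the at most $L^m$ lists of edge sizes. Write $E$ as a word of $n\le Lm$ vertices. There are at most $(n+2)^n$ ways to specify which positions hold $1$, which hold $2$, and which of the others hold equal vertices. By Lemma 6.2, the number of sets $E$ with $\kappa_E\ne0$ is therefore at most
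$$(n+2)^nN^{n-(3m+1)/2}.$$
Since $p_e(z)\asymp qN^{1-|e|}$, each of them contributes at most $(4m)^{2m}(Cq)^mN^{m-n}$ to $\Sigma$. Thus
$$\Sigma\le N^{-1/2}\sum_{1\le m\le\Delta}\big(C'm^{L+2}qN^{-1/2}\big)^m.$$
For $\Delta=N^{\delta/(L+3)}$, the bracket is at most $C'N^{-\delta/(L+3)}$. Hence $\Sigma\le N^{-1/2}$ for large $N$, uniformly in $c$. Apply Lemma 6.1 and average over $c$. ∎

## 7 Concluding remarks

The statistical limits of the model are given by $\varepsilon_N$, and its limits for low-degree polynomials are given by $\Pi_\infty$. Three questions remain.

First, our leading constant and critical window require positive $P$. With zeros, Theorem 1.11 bounds only the exponent. Second, the efficient mode is slower than the spectral method of [8], and a nearly linear-time version would be useful. Third, it would be interesting to derive hardness of every non-resolvable model from a single assumption, such as hardness of sparse noisy parity.

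## Appendix A. Proofs in Sections 1 and 2

*Proof of Lemma 1.4.* For nonnegative $a_k$, the quantity $\sum_ka_k-\max_ka_k$ lies between $\max_{j<k}\min(a_j,a_k)$ and $\sum_{j<k}\min(a_j,a_k)$. It therefore suffices to estimate $\sum_d\min(\mathsf p_j,\mathsf p_k)$ for each pair.

The function $D_{jk}$ is strictly concave and vanishes at $0$ and $1$, so it has a maximizer $t\in(0,1)$. Let $\mathsf p_*$ be the product Poisson law with means $q\mu_j^t\mu_k^{1-t}$, and let $Z=\log(\mathsf p_j/\mathsf p_k)$. Since $\mathsf p_j^t\mathsf p_k^{1-t}=e^{-qD_{jk}(t)}\mathsf p_*$,
$$\sum_d\min(\mathsf p_j,\mathsf p_k)=e^{-qD_{jk}(t)}\,\mathbb E_*\min\big(e^{(1-t)Z},e^{-tZ}\big).$$
Under $\mathsf p_*$, the mean of $Z$ is $-qD'_{jk}(t)=0$. By infinite divisibility, $Z$ is a sum of $\lceil q\rceil$ independent, identically distributed centered variables. Their variance and third absolute moment are of constant order.

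By the Berry–Esseen theorem, each unit interval has probability $O(q^{-1/2})$, and a sufficiently long fixed interval around $0$ has probability $\gtrsim q^{-1/2}$. The expectation is thus of order $q^{-1/2}$. ∎

*Proof of Lemma 1.13.* Given $y$, the coordinates $d_v^R(w)$ are independent. Each is $\mathrm{Bin}(n,p)$ with $n\gtrsim N$ and $np=q\mu(1+O(N^{-1/3}))$, where $\mu=\mu_{y_v}(w)$. For $i\le q^2$, the ratio of its mass at $i$ to the Poisson mass is
$$\frac{n(n-1)\cdots(n-i+1)}{n^i}\Big(\frac{np}{q\mu}\Big)^i(1-p)^{n-i}e^{q\mu}=\exp O\big(q^4/N+q^2N^{-1/3}\big)=1+o(1).$$
The degree and its Poisson counterpart have mean $O(q)$. By Chernoff's bound, each exceeds $q^2$ with probability at most $(C/q)^{q^2}\le e^{-q^2}$. ∎

*Proof of Lemma 1.14.* By Hoeffding's inequality, $y$ is unbalanced with probability at most $2Ke^{-2N^{1/3}}$.

Fix $y$ and sets $S_1,\dots,S_\ell$. The normalized sum of $T^{(\ell)}$ over their product is $\sum_e\omega_eA_e$, with $0\le\omega_e\le C/(Nq)$. Its variance is $O(1/(Nq))$, and its mean is within $O(1/N)$ of the normalized sum of $P[y]$. By Bernstein's inequality, it deviates from its mean by $\xi/2$ with probability at most $2\exp(-Nq^{1/3}/C)$. A union bound over the $2^{\ell N}$ choices of sets gives the probability bound.

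Taking every $S_i=V$ and using the normalization gives $\bar d=q(1+O(\xi))$ on $\mathcal G$. The last two claims follow. ∎

*Proof of Lemma 2.1.* Here $q\asymp\log N$. By Proposition 4.6, Theorem 1.9 (2) and Lemmas 1.13 and 1.14, the following all hold with probability tending to one:

- $\mathcal G$ occurs and $\hat y=g$;
- $|W|\le\sqrt{\log q}$;
- no edge contains two vertices of $W$;
- all degrees are at most $q^2$.

Only potential edges meeting $W$ contribute to $\Lambda(\hat y)-\Lambda(y)$. Those meeting $W$ more than once are absent and contribute $O(|W|^2q/N)$. For the others, use
$$(1-A_e)\log(1-p_e)=-p_e+O(p_e^2+A_ep_e),\qquad p_e=O(q/N).$$
Since $y$ is balanced, this gives
$$\Lambda(\hat y)-\Lambda(y)=\sum_{v\in W}\big(s_v(g_v)-s_v(y_v)\big)+O(N^{-1/4}).$$
By the definition of $g$, each summand is at least $-1/\log q$. ∎

## Appendix B. Proofs in Section 3

*Proof of Lemma 3.1.* Write $Y=F[y]$. It is constant on each product of communities, so $2|\langle Y,Z\rangle|\le\lambda\|Z\|_\square\le\lambda\|Z\|_*$ for every $Z$. Comparing the objective at $X$ and at $Y$ gives
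$$\begin{aligned}\|X-Y\|_2^2&=\|X\|_2^2-\|Y\|_2^2-2\langle Y,X-Y\rangle\\&\le\lambda\big(\|Y-B\|_*-\|X-B\|_*+\|X-Y\|_*\big)+1/N\\&\le2\lambda\|Y-B\|_*+1/N.\end{aligned}$$
Now apply (3.1). ∎

*Proof of Lemma 3.2.* Call $v$ *good* if its slices $(X_i(v,\cdot))_i$ are within distance $1/(2\lambda)$ of $(F_i[y](v,\cdot))_i$. By Lemma 3.1 and Markov's inequality, only $O(\lambda^3\delta N)=o(N/\lambda)$ vertices are not good.

Good vertices of the same cell are within $1/\lambda$ of each other. Since $y$ is balanced, the distance between good vertices of different cells is bounded below by a positive constant.

Each center chosen in step 3 has an unassigned good vertex within distance $1/\lambda$. Inductively, its class contains all good vertices of that vertex's cell, and no other good vertices. The loop cannot stop while the good vertices of some cell are unassigned, because any of them qualifies as a center. Classes therefore correspond bijectively to cells, and every good vertex is placed correctly. ∎

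## Appendix C. Proofs in Section 4

*Proof of Lemma 4.1.* Since $d_{\rm H}(z^0,y)=o(N)$, we have $\hat\alpha=\alpha+o(1)$. The cut norm bound, applied to products of classes of $z^0$, gives $\hat P=P+o(1)$.

Let $\psi(a,b)=a\log(a/b)-a+b$. It is nonnegative and vanishes only when $a=b$. For any $z\in[K]^N$, the pairs $(y_v,z_v)$ split $V$ into at most $K^2$ sets. Applying the cut norm bound to products of these sets gives, uniformly in $z$,
$$\frac{\Phi(y)-\Phi(z)}{Nq}=\Psi(z)+o(1),\qquad\Psi(z)=\sum_{\ell\in\mathcal L}\frac1{\ell N^\ell}\sum_{\mathbf v\in V^\ell}\psi\big(P(y_{\mathbf v}),P(z_{\mathbf v})\big).$$
Only tuples containing a mislabeled vertex contribute, so $\Psi(z^0)=o(1)$.

If $d_{\rm H}(z,y)\le2\gamma N$, then $\Psi(z)\gtrsim d_{\rm H}(z,y)/N$. To see this, for each mislabeled $v_1$ choose $w$ with $P(y_{v_1},w)\ne P(z_{v_1},w)$. There are at least $(\gamma N)^{|w|}$ ways to complete the tuple with correctly labeled vertices of type $w$.

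Fix $a\in(0,\gamma)$. For large $N$, every labeling at distance exactly $\lceil aN\rceil$ from $y$ has a smaller value of $\Phi$ than $z^0$. Each move increases $\Phi$ and changes the distance by at most one, so the pass never reaches that distance. Hence $|W|=o(N)$ and $\zeta=o(1)$.

Now let $z$ be the output. As a function of the label $k$ of $v$, and up to an additive constant, $\Phi$ equals
$$\log\hat\alpha_k+U_k/\lambda+\sum_{e\ni v}A_e\log\hat P(k,z_{e\setminus v})-q\sum_{e\ni v}\hat P(k,z_{e\setminus v})/b_{|e|}.$$
Each edge contributes $\log P(k,y_{e\setminus v})$ to the first sum, with error $O(\zeta)$ if it avoids $W\setminus\{v\}$ and error $O(1)$ otherwise. The last sum is $\sum_w\mu_k(w)+O(\zeta)$. The display therefore equals
$$s_v(k)+U_k/\lambda+O\big(n_v(W)+\zeta(q+|d_v|)\big).$$
The stopping rule gives (4.1), since $1/N\le\zeta q$. ∎

*Proof of Lemma 4.3.* Implicit constants here do not depend on $\eta\le1$. Write $p_e=p_e(y)$.

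(a) Fix the labels $j_v\ne y_v$ that witness instability. There are at most $K^m$ choices. Let $t_v\in(0,1)$ maximize $D_{j_vy_v}$. Instability implies
$$0\le\sum_{v\in S}\Big[t_v\big(s_v(j_v)-s_v(y_v)\big)+C_0n_v(S)+\eta(q+|d_v|)\Big]=a+\sum_e\theta_eA_e.$$
The constant term is
$$a=-q\sum_{v\in S}t_v\sum_w\big(\mu_{j_v}(w)-\mu_{y_v}(w)\big)+O(m+\eta qm).$$
The coefficients $\theta_e$ are bounded, and they vanish when $e\cap S=\emptyset$. If $e\cap S=\{v\}$ and $e\setminus v$ has type $w$, then
$$\theta_e=t_v\log\frac{\mu_{j_v}(w)}{\mu_{y_v}(w)}+\eta.$$

We have $\mathbb Ee^{\theta_eA_e}\le\exp(p_e(e^{\theta_e}-1))$ and $\mathbb E[A_ee^{\theta_eA_e}]\le Cp_e\exp(p_e(e^{\theta_e}-1))$. By Markov's inequality and independence, the probability for this choice of labels is at most
$$C^m\exp\Big(a+\sum_ep_e(e^{\theta_e}-1)\Big)\prod_{e\in E}p_e.$$

Potential edges meeting $S$ more than once have total mean $O(m^2q/N)=O(\eta qm)$. Those meeting $S$ only at $v$, with type $w$, have total mean $q\mu_{y_v}(w)+O((\eta+N^{-1/3})q)$. The exponent is therefore
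$$-q\sum_{v\in S}D_{j_vy_v}(t_v)+O\big((\eta+N^{-1/3}+1/q)qm\big).$$
Each $D_{j_vy_v}(t_v)$ is at least $D$. Taking $\eta$ small proves (a).

(b) Explore a connected set $S\ni v$ of size $m$, starting from the list $(v)$. Process the listed vertices in order. When processing $u$, consider the edges through $u$ in turn. If an edge contains unlisted vertices of $S$, record it and append those vertices in increasing order.

This records $h\le m-1$ distinct edges. The list positions of their starting vertices form a nondecreasing sequence, which can be chosen in at most $4^m$ ways. Given the earlier steps and the next position, the possible next edges have total mean $O(q)$, and there are at most $2^L$ choices of appended vertices.

The sum of $\prod p_e$ over all possible records is thus at most $(Cq)^m$. Each record determines $S$. By (a), the probability is at most $(Cq)^me^{-(D-\beta)qm}\le e^{-(D-2\beta)qm}$. ∎

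*Proof of Lemma 4.4.* Put $m_0=\lceil Nq^{-3}\rceil$, which tends to infinity. Take $\beta=D/2$ and $E=\emptyset$ in Lemma 4.3 (a). For balanced $y$, an unstable set of size between $m_0$ and $\eta N$ exists with probability at most
$$\sum_{m\ge m_0}\binom Nme^{-Dqm/2}\le\sum_{m\ge m_0}\big(eq^3e^{-Dq/2}\big)^m=o(\varepsilon_N).$$
Outside this event and $\mathcal G^c$, both passes end with fewer than $m_0$ errors.

The number of edges meeting a fixed set of size $m_0$ has mean at most $Cqm_0$. It exceeds $6Cqm_0$ with probability at most $2^{-6Cqm_0}$. A union bound over at most $(eq^3)^{m_0}$ sets shows that, except with probability $o(\varepsilon_N)$, each of them meets $O(Nq^{-2})$ edges.

For balanced $y$, the number of edges with $y_e=x$ has mean of order $Nq$. It is within a factor $1\pm q^{-3}$ of its mean, except with probability $2\exp(-Nq^{-5}/C)=o(\varepsilon_N)$.

On these events, replacing $y$ by the output of the first pass changes the numerator and denominator of $\hat Q(x)$ by factors $1+O(q^{-3})$. So the second pass uses $\hat P=P+O(q^{-3})$. Finally, $N^{-1/3}=O(q^{-3})$, which also gives $\hat\alpha=\alpha+O(q^{-3})$. ∎

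*Proof of Lemma 4.5.* Fix a profile $d$. Put $a_k=\alpha_k\mathsf p_k(d)$, let $k^*$ maximize $a_k$, and let $\rho(d)=\sum_{k\ne k^*}a_k$. Thus $\varepsilon_N=\sum_d\rho(d)$.

(a) If the oracle chooses $j\ne k^*$, then $a_{k^*}\le e^{1/\log q}a_j$ and $a_j\le\rho(d)$. Its error mass at $d$ is $\rho(d)+a_{k^*}-a_j$, which lies between $\rho(d)$ and $e^{1/\log q}\rho(d)$. If it chooses $k^*$, the error mass is $\rho(d)$. Sum over $d$, and use Lemma 1.13 for the second claim.

(b) The event forces the two largest scores $s_v(k)$ to be within $1$ of each other. At such a profile, $\sum_ka_k\le Ke\,\rho(d)$. By Lemma 1.13, these profiles have probability $O(\varepsilon_N)$.

Given the profile, each difference $\tau_j-\tau_k$ has density at most $\log q$. The conditional probability of the event is therefore $O(\xi\log q)=o(1)$. ∎

## Appendix D. Proofs in Section 6

All expectations are conditional on $c$.

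*Proof of Lemma 6.1.* Realize $A_e=\mathbf 1\{u_e\le p_e\}$, with independent uniform variables $u_e$ that are independent of $y$. For large $N$, $a_e\le p_e\le1/2$. Define
$$\chi_e=a_e^{-1}\mathbf 1\{u_e\le a_e\}-2\cdot\mathbf 1\{u_e>1/2\}.$$
Then $\mathbb E\chi_e=0$, $\mathbb E\chi_e^2\le2/a_e$ and $\mathbb E[\chi_eA_e\mid y]=1$. Writing superscripts for products over sets of potential edges, we obtain
$$\mathbb E[\chi^EA^{E'}]=\mathbf 1\{E\subseteq E'\}\,\mathbb E\,p^{E'\setminus E}.$$

Put $Z=\sum_{|E|\le\Delta}\kappa_E\chi^E$, where $\kappa_\emptyset=0$. Expand $\mathbb E[\bar xp^{E'}]$ in cumulants, and group the terms by the block containing $\bar x$. For $|E'|\le\Delta$, this gives
$$\mathbb E[\bar xA^{E'}]=\mathbb E[\bar xp^{E'}]=\sum_{E\subseteq E'}\kappa_E\,\mathbb E\,p^{E'\setminus E}=\mathbb E[ZA^{E'}].$$
We may take $f$ multilinear. With $f_0=f-\mathbb Ex$, it follows that
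$$\mathbb E(f-x)^2=\operatorname{Var}(x)-2\mathbb E[Zf_0]+\mathbb Ef_0^2\ge\operatorname{Var}(x)-\mathbb EZ^2.$$
The $\chi^E$ are orthogonal, so $\mathbb EZ^2\le\Sigma$. ∎

*Proof of Lemma 6.2.* A joint cumulant of $m+1$ variables is a sum, over set partitions $\mathcal P$, of products of moments with coefficients $\pm(|\mathcal P|-1)!$. The absolute values of these coefficients sum to at most $(m+1)^{m+1}\le(4m)^m$. Since $|\bar x|\le1$, the first claim follows.

For the second claim, use the Hoeffding decomposition
$$p_e=\sum_{S\subseteq e}p_{e,S},\qquad p_{e,S}=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\mathbb E[p_e\mid y_{S'}].$$
The component $p_{e,S}$ depends only on $y_S$, and it averages to zero over any one of those labels.

Let $u,v\in e$ be distinct. Up to a deterministic factor, $\mathbb E[p_e\mid y_u,y_v]$ equals $M^{|e|,I}(y_u,y_v)$, where $I$ lists the cells of the other vertices of $e$. Since $\mathcal R(\Pi_\infty)=\Pi_\infty$, the rows of this matrix agree within each cell. By symmetry, so do its columns. The conditional expectation is therefore constant, and $p_{e,S}=0$ whenever $|S|\in\{1,2\}$.

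Decompose $\bar x$ in the same way, into components indexed by nonempty sets $S_0\subseteq\{1,2\}$. Expand $\kappa_E$ by multilinearity. A term vanishes if one of its arguments is constant. It also vanishes if some vertex belongs to exactly one index set: in each product of moments, the moment containing that argument is zero after averaging over that vertex's label.

So if $\kappa_E\ne0$, there are sets $S_e\subseteq e$ with $|S_e|\ge3$ and the following two properties. At least one $S_e$ contains $1$ or $2$. Every other vertex of $\bigcup_eS_e$ lies in at least two of the $S_e$. The number of vertices outside $\{1,2\}$ covered by $E$ is then at most
$$\sum_{e\in E}\big(|e|-|S_e|\big)+\frac12\Big(\sum_{e\in E}|S_e|-1\Big)\le n-\frac{3m+1}2.\qquad∎$$
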